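\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{T3}{Theorem 3}
\newtheorem*{T4}{Theorem 4}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newcommand{\sr}{\widehat{\beta}_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rank}

\title{Optimal Inapproximability of the Stable Rank in Multiparameter Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"afvert and Chach\'olski showed that the stabilized $0$-th Betti number of a multi-parameter persistence module is NP-hard to compute. We prove that, for modules with $n$ generators and at least two parameters, it is hard to approximate within $n^{1-\epsilon}$ for every $\epsilon>0$. The exponent is optimal. The reduction is deterministic in characteristic zero and randomized over finite fields, where a deterministic reduction gives $n^{1/2-\epsilon}$. For two parameters, a relative error $1/k$ in the scale allows approximation within $2k+1$, and the factor $k^{1-\epsilon}$ is again hard.
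\end{abstract}

\maketitle

\section{Introduction}

A summary of a dataset is useful only if it tolerates noise and can be computed. The minimal number of generators $\beta_0G$ of a persistence module $G$ is easy to compute, but small perturbations can change it drastically. The remedy proposed in \cite{noise,GC} is to minimize $\beta_0$ over all modules within distance $\tau$ of $G$. The result $\sr G(\tau)$ is called the stabilized $0$-th Betti number, or the \emph{stable rank}. For one parameter it counts the bars longer than $\tau$. For $r\geq2$ parameters and a finite field, G\"afvert and Chach\'olski \cite[Theorem 11.6]{GC} proved that deciding $\sr G(\tau)\leq3$ is NP-complete.

For applications a rough estimate would often suffice. One estimate is free. The stable rank vanishes exactly when the shift $G[\tau]$ does, and otherwise lies between $1$ and $n=\beta_0G$. This is an approximation within the factor $n$. Our main result says that its exponent cannot be lowered. Throughout, $r\geq2$, the coefficient field $K$, and $0<\epsilon<1/4$ are fixed.

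\begin{T1}
Let $K$ be finite or of characteristic zero. It is NP-hard to distinguish
\[\sr G(\tau)\leq n^{\epsilon}\qquad\text{from}\qquad \sr G(\tau)\geq n^{1-\epsilon},\qquad\text{where } n=\beta_0G.\]
The reduction is deterministic in characteristic zero, and randomized with one-sided error for finite $K$. Thus no polynomial time algorithm approximates the stable rank within $n^{1-\epsilon}$, unless $\mathrm P=\mathrm{NP}$ in the first case and $\mathrm{NP}=\mathrm{ZPP}$ in the second.
\end{T1}

We have not been able to remove the randomness from Theorem 1 for finite fields. We can remove it if the gap is measured against the upper bound $\beta_0G[\tau]$, which for one parameter equals the stable rank. A polynomial gap also remains when the small value is constant.

\begin{T2}
Let $K$ be finite, $n=\beta_0G$, and $m=\beta_0G[\tau]$.
\begin{enumerate}
\item Under deterministic reductions it is NP-hard to distinguish $\sr G(\tau)\leq m^\epsilon$ from $\sr G(\tau)\geq m^{1-\epsilon}$, even if $n\leq m^{2+\epsilon}$. Hence approximation within $n^{1/2-\epsilon}$ is NP-hard.
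\item Under randomized reductions with one-sided error it is NP-hard to distinguish $\sr G(\tau)\leq2$ from $\sr G(\tau)\geq n^{1/2-\epsilon}$.
\end{enumerate}
\end{T2}

The invariant is stable with respect to changes of $\tau$, so it is natural to allow an error in $\tau$ too. For two parameters we determine, up to the $\epsilon$ in the exponent, how much this helps.

\begin{T3}
Let $r=2$. Given $G$, $\tau>0$, and an integer $k\geq1$, polynomially many arithmetic operations suffice to find a number $X$ with
\[\sr G\big((1+\tfrac1k)\tau\big)\leq X\leq(2k+1)\,\sr G(\tau).\]
For the fields of Theorem 1, no algorithm running in time polynomial in $k$ and the input size achieves $k^{1-\epsilon}$ in place of $2k+1$, unless the corresponding collapse of complexity classes occurs.
\end{T3}

The hardness results also hold for the stabilization with respect to the interleaving distance (Theorem 4).

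The proof in \cite{GC} is a reduction from the minrank of graphs, which Peeters \cite{Peeters} showed to be NP-hard. Chawin and Haviv \cite{CH} proved that minrank over a finite field is NP-hard to approximate within any constant, and the same reduction transfers this to the stable rank. We know of no stronger previous bound for the stable rank. For the related problem of finding a low rank matrix in a linear space that contains one of rank one, Guruswami, Ren and Tang \cite{GRT} obtained constant gaps, and subpolynomial gaps under stronger assumptions. Algorithms for special modules appear in \cite{CCS}. The hardness of the interleaving distance itself is proved in \cite{BBK}.

We build on recent progress in coding theory. Polynomial gaps were obtained from power sums and Hankel matrices in \cite{OpenAI}, and Song \cite{Song} reached $n^{1-\epsilon}$ for the nearest codeword problem. The equations of Section~\ref{sec:moments} are a variant of Song's moment system, as presented by Gao \cite{Gao}. In particular, encoding an assignment as an element of an extension field and combining its powers with the Frobenius map are ideas from that work. We prove what we need, so our results for finite fields do not rely on these preprints. In characteristic zero we do rely on a preprint, namely the theorem of Hair and Sahai \cite{HS} quoted in~\ref{pt HS}.

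The difficulty specific to the stable rank is that it is a matrix rank minimization in which every column is constrained separately. Nothing forces two columns to encode the same assignment. We overcome this in three ways: by random vectors, by Kakeya sets, and by matrix scaling.

\subsection*{Organization}
Section 2 fixes notation. Section 3 translates the problem into linear algebra, and Section 4 encodes satisfiability in linear recurrences. Sections 5 and 6 treat finite fields and prove Theorem 2. Section 7 treats characteristic zero and completes the proof of Theorem 1. Section 8 proves Theorem 3, and Section 9 deals with the interleaving distance.

\section{Notation \& background}

\begin{point}{\bf The stable rank.}
Let $\mathbf Q^r$ be the poset of $r$-tuples of non-negative rationals and $\one=(1,\ldots,1)$. All functors $G\colon\mathbf Q^r\to\mathrm{Vect}_K$ are finitely generated and tame, that is, finitely presented. An algorithm receives $G$ as a presentation, with rational coefficients if $K$ has characteristic zero. If $G$ is generated by elements $g_s\in G(v_s)$, its \textbf{shift} $G[\tau]\subset G$ is generated by the images of the $g_s$ in $G(v_s+\tau\one)$. We use the standard noise system in the direction $\one$. By \cite[Section 8]{GC},
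\begin{equation}\label{eq:sr}
\sr G(\tau)=\min\{\beta_0F\mid G[\tau]\subset F\subset G\},
\end{equation}
and the reader may take this as the definition. To \textbf{approximate within} $\rho$ is to output $X$ with $\sr G(\tau)\leq X\leq\rho\,\sr G(\tau)$.
\end{point}

\begin{point}{\bf Reductions.}
Our reductions start from 3SAT, directly or through~\ref{pt HS}. A reduction with \textbf{one-sided error} always sends a satisfiable formula to an instance of small value, and sends an unsatisfiable one to an instance of large value with probability at least $1/2$. A polynomial time algorithm separating the two cases then gives $\mathrm{coNP}\subset\mathrm{RP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$. Inputs are assumed to be sufficiently large. If an affine space constructed in a reduction is empty, the formula will be unsatisfiable, and we output a fixed instance of large value. We therefore assume these spaces to be non-empty.
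\end{point}

\begin{point}{\bf Transversal dimension.}\label{pt td}
For non-empty affine subspaces $A_1,\ldots,A_m$ of a vector space, let $\td(A_1,\ldots,A_m)$ be the least dimension of a linear subspace that meets all of them. If the spaces are defined over an extension $E$ of $K$ of degree $N$, we can also regard them as spaces over $K$. Taking $E$-spans and restricting scalars gives
\[\td_E\leq\td_K\leq N\td_E.\]
\end{point}

\section{Band functors}

The following is a version of the band functor construction of \cite[Section 11]{GC}.

\begin{prop}\label{prop band}
Let $A_1,\ldots,A_m\subset K^w$ be non-empty affine subspaces and $n=m+w$. One can construct in polynomial time a functor $G$ with $\beta_0G=n$ such that, for all $n\leq\tau<n+1$,
\[\sr G(\tau)=\td(A_1,\ldots,A_m),\qquad \beta_0G[\tau]=\#\{i\mid 0\notin A_i\}.\]
\end{prop}
\begin{proof}
Write $A_i=a_i+B_i$ with $B_i$ linear. Let $\pi\colon K^n\to K^w$ send the standard basis vectors $e_1,\ldots,e_m$ to $a_1,\ldots,a_m$, and the remaining ones to a basis of $K^w$. Put $L_s=\pi^{-1}B_s$ for $s\leq m$ and $L_s=K^n$ for $s>m$. A subspace $L\subset K^n$ meets every $e_s+L_s$ if and only if $\pi L$ meets every $A_i$. As $\pi$ is onto, the least dimension of such an $L$ is $\td(A_1,\ldots,A_m)$.

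Let $G$ have generators $e_s$ in degrees $v_s=(s,n-s,0,\ldots,0)$ for $1\leq s\leq n$, and relations $L_s$ in degrees $v_s+z$, where $z=(n,n,0,\ldots,0)$. Then $G(z)=K^n$ and $\beta_0G=n$. We have $v_t+z\leq v_s+\tau\one$ if and only if $|t-s|\leq\tau-n$, that is, $t=s$. Hence $G(v_s+\tau\one)=K^n/L_s$. These degrees are pairwise incomparable, which gives the formula for $\beta_0G[\tau]$.

Suppose $F\supset G[\tau]$ has $d$ generators. Represent them by vectors in $K^n$, spanning $L$. The image of $L$ in $K^n/L_s$ contains the class of $e_s$, so $L$ meets $e_s+L_s$. Conversely, if $L$ meets every $e_s+L_s$, then a basis of $L\subset G(z)$ generates a subfunctor containing $G[\tau]$, because $z\leq v_s+\tau\one$. Now apply \eqref{eq:sr}.
\end{proof}

\section{Moment sequences}\label{sec:moments}

In Sections 4--6, $K=\FF_q$ and $\Phi$ is a 3SAT formula in the variables $x_1,\ldots,x_N$. Let $\mathcal C$ consist of the polynomials $x_i^2-x_i$ and, for each clause, the product over its literals of $1-x_i$ (positive literal) or $x_i$ (negative literal). Over any field, the common zeros of $\mathcal C$ are the satisfying assignments.

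\begin{point}{\bf The equations.}\label{pt eqs}
Let $E=\FF_{q^N}$, which can be constructed deterministically in polynomial time \cite{Shoup}. Choose a $K$-basis $\alpha_1,\ldots,\alpha_N$ of $E$ and put
\[\ell_s=\sum_i\alpha_i^{q^s}x_i\qquad(s\in\mathbb Z/N).\]
The Moore matrix $(\alpha_i^{q^s})$ is invertible, so the $\ell_s$ form a basis of the linear forms over $E$. Let $\Omega$ be the space of tuples, indexed by $s\in\mathbb Z/N$, of linear functionals on $E[x_1,\ldots,x_N]_{\leq3}$. Its dimension is $P=O(N^4)$.

Fix $R\geq1$ and put $T=(2q+2)R$. An element of $\Omega^T$ is a sequence $u=(u_0,\ldots,u_{T-1})$, whose terms have components $u^s_j$. Let $A\subset\Omega^T$ be the affine space defined by the following equations, for all $s$ and all $0\leq j<2R$:
\begin{enumerate}
\item[(a)] $u_0^0(1)=1$,
\item[(b)] $u_j^{s+1}=u^s_{qj}$,
\item[(c)] $u^s_{j+1}(g)=u^s_j(\ell_sg)$ if $\deg g\leq2$,
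\item[(d)] $u^0_j(g)=0$ if $g\in\mathcal C$.
\end{enumerate}
Only the first $2qR$ terms occur in them. A polynomial $f=\sum_if_iy^i$ in $E[y]$ acts on sequences by $(fu)_j=\sum_if_iu_{i+j}$, wherever this is defined. A \textbf{window} of $u$ is a sequence of consecutive terms.
\end{point}

\begin{prop}\label{prop moments}
\begin{enumerate}
\item If $b$ satisfies $\Phi$, then $u^s_j(g)=g(b)\ell_s(b)^j$ defines an element of $A$. Its windows of any given length span a space of dimension at most $N$.
\item If $\Phi$ is unsatisfiable, $u\in A$, and $f\neq0$ has degree at most $R$, then $(fu)_j\neq0$ for some $j<2qR$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): The equations hold since $\ell_s(b)^q=\ell_{s+1}(b)$; here $0^0=1$. For each $s$, the $s$-th components of the windows are multiples of one vector.

(2): Suppose $(fu)_j=0$ for all $j<2qR$. Then the first $2qR$ terms of $u$ extend to an infinite sequence annihilated by $f$, which we again call $u$. It has the form $u_j=\Lambda(y^j)$ for a linear map $\Lambda\colon E[y]/(f)\to\Omega$. By the Cayley--Hamilton theorem, both sides of each of (b)--(d), as sequences in $j$, satisfy linear recurrences of order at most $R$. Their difference satisfies one of order at most $2R$ and begins with $2R$ zeros. So (b)--(d) hold for all $j$.

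Applying (b) $N$ times gives $u_j=u_{q^Nj}$. Thus $u_j=u_{Qj}$ for any power $Q\geq R$ of $q^N$. Extend scalars to the algebraic closure $\bar E$. In each local factor $\bar E[y]/(y-z)^k$ of $\bar E[y]/(f)$ we have $y^Q=z^Q$. Therefore $u_j=\Lambda((y^Q)^j)$ is a finite sum of geometric sequences:
\[u^s_j=\sum_{w\in\bar E}\mu^s_w\,w^j,\]
where the $\mu^s_w$ are functionals on $\bar E[x_1,\ldots,x_N]_{\leq3}$. Geometric sequences with distinct ratios are linearly independent, and $w\mapsto w^q$ is bijective. So (b)--(d) become
\[\mu^{s+1}_{w^q}=\mu^s_w,\qquad \mu^s_w(\ell_sg)=w\,\mu^s_w(g)\ \ (\deg g\leq2),\qquad \mu^0_w(g)=0\ \ (g\in\mathcal C).\]
By (a) there is $w$ such that $\mu=\mu^0_w$ has $\mu(1)\neq0$. The first two identities give $\mu(\ell_sg)=w^{q^s}\mu(g)$ for $0\leq s<N$ and $\deg g\leq2$. Let $b\in\bar E^N$ be the point with $\ell_s(b)=w^{q^s}$ for these $s$. Then $\mu(x_ig)=b_i\mu(g)$ if $\deg g\leq 2$, and so $\mu(g)=g(b)\mu(1)$ if $\deg g\leq3$. By the third identity $b$ is a common zero of $\mathcal C$, a contradiction.
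\end{proof}

\begin{point}{\bf Hankel matrices.}\label{pt hankel}
Let $Z(u)$ be the matrix of the linear map that sends $f\in E[y]_{\leq R}$ to $((fu)_j)_{j<2qR}$. It depends linearly on $u$ and has $2qRP$ rows. Its columns are windows of $u$. If $\Phi$ is satisfiable, some $u\in A$ has $\rk Z(u)\leq N$. If not, every $u\in A$ has $\rk Z(u)=R+1$.
\end{point}

\section{The case of finite fields}

To pass from a space of matrices to separate constraints, we evaluate an unknown matrix on random vectors. The analysis is a union bound, as in lower bounds for the minrank of random graphs \cite{GRW}.

\begin{lem}\label{lem probes}
Let $\mathcal Z$ be a non-empty affine subspace of an $h$-dimensional linear space $V$ of $a\times b$ matrices over $\FF_Q$. Put $m=h+a+1$, choose $f_1,\ldots,f_m\in\FF_Q^b$ independently and uniformly, and let
\[A_i=\{(Z,Zf_i)\mid Z\in\mathcal Z\}\subset V\oplus\FF_Q^a.\]
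\begin{enumerate}
\item For every $Z\in\mathcal Z$ and all choices of the $f_i$, $\td(A_1,\ldots,A_m)\leq1+\rk Z$.
\item If all matrices in $\mathcal Z$ have rank at least $2d$, then $\td(A_1,\ldots,A_m)>d$ with probability at least $1-Q^{-d}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The span of $(Z,0)$ and $0\oplus\operatorname{im}Z$ meets every $A_i$.

(2): Fix a subspace $L$ of dimension at most $d$. An element $(Z,z)\in L$ lies in $A_i$ only if $Z\in\mathcal Z$ and $Zf_i=z$, which has probability at most $Q^{-2d}$. So $L$ meets $A_i$ with probability at most $Q^{-d}$, and meets all the $A_i$ with probability at most $Q^{-dm}$. There are at most $Q^{d(h+a)}$ subspaces $L$.
\end{proof}

Sampling field elements from random bits adds a negligible error in (2) and none in (1).

\begin{thm}\label{thm random}
Let $K$ be finite. Under randomized reductions with one-sided error, it is NP-hard to distinguish, for the functors of Proposition~\ref{prop band} at $\tau=n$,
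\begin{enumerate}
\item $\sr G(\tau)\leq n^\epsilon$ from $\sr G(\tau)\geq n^{1-\epsilon}$;
\item $\sr G(\tau)\leq2$ from $\sr G(\tau)\geq n^{1/2-\epsilon}$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $R=N^c$ for a fixed integer $c\geq7/\epsilon$.

(1): Apply Lemma~\ref{lem probes} over $E$ to $\mathcal Z=\{Z(u)\mid u\in A\}$, with $h\leq PT$ and $a=2qRP$. Restrict scalars to $K$ and apply Proposition~\ref{prop band}. The functor has $n$ generators, where $R\leq n=O(N^5R)$. Now use~\ref{pt hankel} and~\ref{pt td}. If $\Phi$ is satisfiable, the stable rank is at most $N(N+1)\leq n^\epsilon$. If not, it is with high probability at least $R/2$. Since $n^\epsilon\geq N^7$, we have $R/2\geq n^{1-\epsilon}$.

(2): Let $z\in K^D$, with $D=NPT$, be the coordinate vector of $u\in\Omega^T$ in a $K$-basis. There are fixed vectors $\omega^s_j(g)\in E^D$ with $u^s_j(g)=\omega^s_j(g)^{\top}z$. Let $\mathcal Y$ be the set of $D\times D$ matrices $Y$ over $K$ for which some $u\in A$ satisfies
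\[\omega^s_j(g)^{\top}\,Y\,\omega^s_{j'}(1)=u^s_{j+j'}(g)\]
for all $s$, $j<2qR$, $j'\leq R$, and monomials $g$ of degree at most $3$. These equations are $K$-linear in $(Y,u)$, so $\mathcal Y$ is an affine space computable in polynomial time.

The sequence of Proposition~\ref{prop moments}(1) gives the rank one matrix $zz^{\top}\in\mathcal Y$. For any $Y\in\mathcal Y$, the equations show that the rows of $Z(u)$ with a given $s$ have rank at most $\rk Y$. So if $\Phi$ is unsatisfiable, then $\rk Y\geq(R+1)/N$. Apply Lemma~\ref{lem probes} over $K$ to $\mathcal Y$, and then Proposition~\ref{prop band}. Now $R\leq n=O(N^{10}R^2)$. The stable rank is at most $2$ in the satisfiable case, and otherwise with high probability at least $R/(2N)\geq n^{1/2-\epsilon}$.
\end{proof}

\section{A deterministic reduction for finite fields}

We now replace the random polynomials by monomials whose exponents come from lines in $\FF_p^t$. Dvir's theorem \cite{Dvir} states that for each $t$ there is $c_t>0$ such that every subset of $\FF_p^t$ containing a line in every direction has at least $c_tp^t$ points.

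Let $p$ be a prime and $m=p^t$. For a natural number $x$, let $\delta(x)\in\FF_p^t$ be the vector of its lowest $t$ digits in base $p$. For $a\in\FF_p^t$ and $i\in\FF_p$, let $e(a,i)$ be the number in $\{0,\ldots,m-1\}$ with $\delta(e(a,i))=ia$.

\begin{lem}\label{lem kakeya}
For any natural numbers $x_a$, the set $X=\{x_a+e(a,i)\mid a\in\FF_p^t,\ i\in\FF_p\}$ has at least $2^{-t}c_tm$ elements.
\end{lem}
\begin{proof}
The vector of carries $\delta(x+e)-\delta(x)-\delta(e)$ lies in $\{0,1\}^t$. So $\delta(X)-\{0,1\}^t$ contains $\delta(x_a)+\FF_pa$ for every $a$. This set has at most $2^t|X|$ points.
\end{proof}

Take $R=m^2$ in~\ref{pt eqs}. For $e<m$, write $u[e]$ for the window of length $T-m$ starting at $u_e$. For $a\in\FF_p^t$ define the affine space
\[A_a=\big\{\big(u,(u[e(a,i)])_{i\in\FF_p}\big)\ \big|\ u\in A\big\}.\]

\begin{prop}\label{prop det}
If $\Phi$ is satisfiable, then $\td_E((A_a)_a)\leq1+pN$. Otherwise $\td_E((A_a)_a)\geq2^{-t}c_tm/p$.
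\end{prop}
\begin{proof}
Take $u$ as in Proposition~\ref{prop moments}(1), and let $W$ be the span of its windows of length $T-m$. The span of $(u,0)$ and $0\oplus W^p$ meets every $A_a$.

Now let $\Phi$ be unsatisfiable, and let a $d$-dimensional subspace meet each $A_a$ in a point with first component $u^{(a)}$. Since $c_t\leq1$, we may assume $d\leq m$. The $u^{(a)}$ span a space $U$ of dimension at most $d$. The windows $u^{(a)}[e(a,i)]$ span a space of dimension at most $pd$.

Let $V\subset E[y]\otimes U$ be the $E$-span of the elements $y^{e(a,i)}\otimes u^{(a)}$. Let $V_0$ be the kernel of the linear map on $V$ induced by $y^e\otimes u\mapsto u[e]$. Then $\dim V/V_0\leq pd$.

We claim that no $1\otimes u^{(a)}$ lies in the $E(y)$-span of $V_0$ inside $E(y)\otimes U$. The elements of $V_0$ are vectors of at most $d$ polynomials of degree less than $m$. If the claim failed, Cramer's rule would give
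\[f\otimes u^{(a)}=\sum_lg_l\kappa_l,\qquad\kappa_l\in V_0,\quad f\neq0,\]
with polynomials $f$ and $g_l$ of degree at most $dm\leq R$. Map $g\otimes u$ to the sequence $gu$. The image of $\kappa_l$ begins with $T-m$ zeros, so that of $g_l\kappa_l$ begins with at least $T-m-R\geq2qR$ zeros. Then so does $fu^{(a)}$, contradicting Proposition~\ref{prop moments}(2).

As $E(y)$ is infinite, there is an $E(y)$-linear functional $\psi$ that vanishes on $V_0$ and on no $1\otimes u^{(a)}$. After clearing denominators, $\psi(1\otimes u^{(a)})$ is a non-zero polynomial, of degree $x_a$ say. Then $\psi(V)$ contains polynomials of all the degrees $x_a+e(a,i)$. Polynomials of distinct degrees are linearly independent over $E$, so Lemma~\ref{lem kakeya} gives
\[2^{-t}c_tm\leq\dim_E\psi(V)\leq\dim V/V_0\leq pd.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
Part (2) is Theorem~\ref{thm random}(2). For (1), fix $t\geq7/\epsilon$ and choose a prime $N\leq p\leq2N$. Restrict the $A_a$ to $K$ and apply Proposition~\ref{prop band} with $\tau=n$. By equation (a), no $A_a$ contains $0$, so $\beta_0G[\tau]=m$. Moreover
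\[n\leq m+N(p+1)PT=O(p^6m^2),\]
which is at most $m^{2+\epsilon}$. By Proposition~\ref{prop det} and~\ref{pt td}, the stable rank is at most $N(1+pN)\leq m^\epsilon$ if $\Phi$ is satisfiable, and at least $m^{1-\epsilon}$ otherwise. The ratio is at least $n^{(1-2\epsilon)/(2+\epsilon)}$, and $\epsilon$ is arbitrary.
\end{proof}

\section{The case of characteristic zero}

Here we construct a few explicit matrices such that, for any matrix $u$ with many non-zero entries in distinct rows and columns, one of their entrywise products with $u$ has large rank. We bound ranks by scaling and taking traces, following \cite{Barthe,Forster,BDWY}. The averaging over sign patterns is in the spirit of \cite{AS}.

\begin{point}{\bf Sign vectors.}\label{pt signs}
For $\nu,h\geq1$ there are explicit vectors $f(x)\in\{\pm1\}^{4^h}$, indexed by $x\in\FF_2^\nu$, with
\[|\langle f(x),f(x')\rangle|\leq\nu2^h\qquad(x\neq x').\]
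This is a construction of \cite{AGHP}. Let $p_x$ be the polynomial of degree less than $\nu$ with coefficient vector $x$, and let $f(x)$ have the coordinates $(-1)^{\operatorname{Tr}(\beta p_x(\alpha))}$ for $\alpha,\beta\in\FF_{2^h}$. The inner product is $2^h$ times the number of roots of $p_{x-x'}$ in $\FF_{2^h}$.

Fix $t\geq1$ and put $M=2^\nu$, $h=\lceil\nu/t\rceil$, $B=4^h$, and $C=\nu^2+2$. Thus $M^{2/t}\leq B\leq4M^{2/t}$. Let $k$ be the least power of $4$ with $\sqrt k\geq4hC$, so that $k=O(\nu^6)$. A second use of the construction gives $s(1),\ldots,s(B)\in\{\pm1\}^k$ with pairwise inner products of absolute value at most $2h\sqrt k\leq k/(2C)$. Define $M\times M$ integer matrices
\[\gamma_j(x,y)=\sum_{i=1}^Bs(i)_j\,f(x)_i\,f(y)_i\qquad(1\leq j\leq k).\]
We write $\circ$ for the entrywise product, restricting $\gamma_j$ to a submatrix when needed. For a word $w=j_1\cdots j_l$ put $\gamma_w=\gamma_{j_1}\circ\cdots\circ\gamma_{j_l}$. The empty word gives the all-ones matrix.
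\end{point}

Call a matrix \textbf{dense} if, for every $e$, deleting any $e$ rows, or any $e$ columns, lowers its rank by at most $e/B$.

\begin{lem}\label{lem step}
Let $u$ be a dense complex matrix of rank $d\geq1$, whose rows and columns are indexed by subsets of $\FF_2^\nu$. Then $\rk(\gamma_j\circ u)\geq Bd/(2Ck)$ for some $j$.
\end{lem}
\begin{proof}
Write $u(x,y)=a_x^{\top}b_y$, where both the $a_x$ and the $b_y$ span $\mathbb C^d$. Edmonds' theorem \cite{Edmonds} says that a matroid has $B$ disjoint bases if deleting any $e$ elements lowers its rank by at most $e/B$. So there is a set $I$ of $Bd$ rows whose vectors $a_x$ split into $B$ bases. Consider the function
\[\varphi(\theta)=\log\det\Big(\sum_{x\in I}e^{\theta_x}a_xa_x^*\Big)-\frac1B\sum_{x\in I}\theta_x\qquad(\theta\in\mathbb R^I).\]
By the Cauchy--Binet formula, the determinant is at least the term of each of the $B$ bases, and hence at least their geometric mean. So $\varphi$ is bounded below, and its gradient is arbitrarily small at suitable points. Put $S=\sum_{x\in I} e^{\theta_x}a_xa_x^*$ and $c_x=e^{\theta_x/2}S^{-1/2}a_x$. Then $\partial\varphi/\partial\theta_x=|c_x|^2-1/B$, so we can arrange
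\[\sum_{x\in I}c_xc_x^*=\mathrm{Id},\qquad|c_x|^2\leq2/B.\]

Let $W=\sum_{x\in I}(f(x)\otimes c_x)(f(x)\otimes c_x)^*$, viewed as a $B\times B$ array of $d\times d$ blocks. Its diagonal blocks are identities, so $\operatorname{tr}W=Bd$. Its Frobenius norm satisfies
\[\|W\|^2=\sum_{x,x'}\langle f(x),f(x')\rangle^2|\langle c_x,c_{x'}\rangle|^2\leq B^2\sum_x|c_x|^4+\nu^2B\sum_{x,x'}|\langle c_x,c_{x'}\rangle|^2\leq CBd.\]
A non-zero Hermitian matrix has rank at least $(\operatorname{tr}W)^2/\|W\|^2$. So the vectors $f(x)\otimes c_x$, and hence the $f(x)\otimes a_x$, span at least $Bd/C$ dimensions. By the same argument for columns, the span $\mathcal B$ of the $f(y)\otimes b_y$ has dimension at least $Bd/C$.

Put $D_j=\operatorname{diag}(s(1)_j,\ldots,s(B)_j)\otimes\mathrm{Id}$ and $W'=\frac1k\sum_jD_jWD_j$. This averaging keeps the diagonal blocks of $W$ and multiplies each other block by a number of absolute value at most $1/(2C)$. Thus $\operatorname{tr}W'=Bd$ and $\|W'\|^2\leq(1+\frac1{4C})Bd$. By the same rank inequality, the span $\mathcal A$ of the vectors $D_j(f(x)\otimes a_x)$ has codimension at most $Bd/(2C)$ in $\mathbb C^{Bd}$.

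The standard bilinear form therefore has rank at least $Bd/(2C)$ on $\mathcal A\times\mathcal B$. Its value on $D_j(f(x)\otimes a_x)$ and $f(y)\otimes b_y$ is $\gamma_j(x,y)u(x,y)$. Hence $\sum_j\rk(\gamma_j\circ u)\geq Bd/(2C)$.
\end{proof}

\begin{prop}\label{prop hadamard}
Let $\nu$ be large in terms of $t$. If an $M\times M$ matrix $u$ over a field of characteristic zero has $J$ non-zero entries in distinct rows and distinct columns, then
\[\sum_{|w|\leq t}\rk(\gamma_w\circ u)\geq J/B.\]
\end{prop}
\begin{proof}
The field generated by the entries embeds in $\mathbb C$, so we may take $u$ to be complex. For a subset $I$ of the $J$ entries, let $u_I$ be the submatrix on their rows and columns, and put $\rho(I)=\sum_{|w|\leq t}\rk(\gamma_w\circ u_I)$. Choose $I$ maximizing $|I|-B\rho(I)$.

If the proposition fails, this maximum is positive. Then $I$ is non-empty and $\rk u_I\geq1$. By maximality, removing $e$ elements from $I$ lowers $\rho$ by at most $e/B$. Each summand of $\rho$ is monotone, so it too drops by at most $e/B$. Deleting only the rows, or only the columns, of these elements lowers it no further. So every $\gamma_w\circ u_I$ with $|w|\leq t$ is dense. Applying Lemma~\ref{lem step} $t$ times gives a word $w$ with
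\[\rk(\gamma_w\circ u_I)\geq\Big(\frac B{2Ck}\Big)^t\geq\frac{M^2}{(2Ck)^t}>M,\]
which is impossible.
\end{proof}

\begin{point}{\bf Minimum distance.}\label{pt HS}
We use the following theorem of Hair and Sahai \cite[Theorem 1.6]{HS}. For each fixed $0<\eta<1$ there is a deterministic polynomial time reduction that maps a 3SAT formula to an integer matrix $H$, with $M_0$ columns say, and a positive integer $R$. Over every field, $\ker H$ contains a non-zero vector of Hamming weight at most $R$ if the formula is satisfiable. Otherwise all its non-zero vectors have weight greater than $M_0^{1-\eta}R$.
\end{point}

\begin{thm}\label{thm zero}
Let $K$ have characteristic zero. Under deterministic reductions it is NP-hard to distinguish $\sr G(\tau)\leq n^\epsilon$ from $\sr G(\tau)\geq n^{1-\epsilon}$, for the functors of Proposition~\ref{prop band} at $\tau=n$.
\end{thm}
\begin{proof}
Take $\eta=\epsilon/3$ and $t\geq6/\epsilon$, and let $H$ and $R$ be as in~\ref{pt HS}. If $\ker H=0$ or $R\geq M_0^\eta$, linear algebra decides the formula and we output a fixed instance. So assume neither holds. Let $D$ be an integer of polynomial bit length that exceeds $1$ and the absolute values of all minors of $H$. Put
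\[A=\Big\{c\in\ker H\ \Big|\ \sum_iD^ic_i=1\Big\}.\]
By Cramer's rule, a non-zero vector of least weight in $\ker H$ is proportional to an integer vector with entries of absolute value less than $D$. For such a vector $\sum_iD^ic_i\neq0$. So $A$ contains a non-zero vector of least weight, and $0\notin A$.

Pad the vectors with zeros to length $M=2^\nu$, where $M_0\leq M<2M_0$, and index their coordinates by $\FF_2^\nu$. Let $\omega=\nu^{O(1)}$ be the number of words of length at most $t$. For $x\in\FF_2^\nu$ put
\[A_x=\big\{(\gamma_w(x,\cdot)\circ c)_{|w|\leq t}\ \big|\ c\in A\big\}\subset K^{\omega M}.\]
Proposition~\ref{prop band} gives a functor with $n=(\omega+1)M$ generators.

If $c\in A$ has weight at most $R$, then the tuples supported on $\omega$ copies of its support form a subspace meeting every $A_x$. Its dimension is at most $\omega R\leq n^\epsilon$.

If the formula is unsatisfiable, let a subspace $L$ meet each $A_x$ in the point given by some $c_x\in A$. Let $u$ be the matrix with rows $c_x$. Every $\gamma_w\circ u$ has rank at most $\dim L$. Each row of $u$ has more than $M_0^{1-\eta}$ non-zero entries, so a greedy choice gives $J\geq M_0^{1-\eta}$ of them in distinct rows and columns. By Proposition~\ref{prop hadamard} and $B\leq4M^{\epsilon/3}$,
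\[\dim L\geq\frac{M_0^{1-\eta}}{\omega B}\geq n^{1-\epsilon}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
The gap is given by Theorems~\ref{thm random}(1) and~\ref{thm zero}. An approximation within $n^{1-\epsilon}$ separates the values at most $n^{\epsilon/3}$ from those at least $n^{1-\epsilon/3}$.
\end{proof}

\section{Changing the scale}

For two parameters, the hard instances depend on degrees that are close together compared with $\tau$. Rounding the degrees to a coarse grid makes approximation possible.

\begin{proof}[Proof of Theorem 3]
Put $\alpha=\tau/k$, and let $\lceil v\rceil$ denote $v$ rounded up to the grid $\alpha\mathbb N^2$. Let $g_s\in G(v_s)$ be the given generators. Define $G'\subset G$ to be generated by their images in the degrees $\lceil v_s\rceil+\tau\one$, and put $X=\beta_0G'$. This number is computed by Gaussian elimination in these degrees. Since $G[\tau+\alpha]\subset G'$, formula \eqref{eq:sr} gives $\sr G(\tau+\alpha)\leq X$.

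For a functor $F$, let $\bar F=\bigoplus_{w\in\mathbb N^2}F(\alpha w)$, a bigraded module over $S=K[x,y]$. Then $\bar G'=(xy)^k\bar G$. As $G'$ is generated in grid degrees, $X$ is the minimal number of generators of $\bar G'$; by the graded Nakayama lemma it does not matter whether generators are required to be homogeneous.

Let $G[\tau]\subset F\subset G$ with $\beta_0F=d=\sr G(\tau)$. Then $\bar F$ is a quotient of $S^d$, and
\[(xy)^k\bar F\subset\bar G'\subset\bar F.\]
So the preimage $V\subset S^d$ of $\bar G'$ contains $(xy)^kS^d$. The module $S^d/(xy)^kS^d$ has a filtration with $2kd$ factors, each isomorphic to $S/(x)$ or $S/(y)$. These are principal ideal domains, so every submodule of a factor is cyclic. Hence $V/(xy)^kS^d$ is generated by $2kd$ elements, and $V$ by $(2k+1)d$ elements. This proves $X\leq(2k+1)d$.

For the lower bound, take the instances of Theorem 1, with $\tau=n$ and $k=n+1$. Since $(1+1/k)\tau<n+1$, Proposition~\ref{prop band} shows that the stable rank is the same at both scales. An algorithm with the factor $k^{1-\epsilon}$ would approximate it within $(n+1)^{1-\epsilon}$, which Theorem 1 excludes.
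\end{proof}

\section{The interleaving distance}

Recall that a \textbf{$\tau$-interleaving} of $G$ and $H$ consists of natural maps $\phi\colon G(v)\to H(v+\tau\one)$ and $\psi\colon H(v)\to G(v+\tau\one)$ whose two composites are the structure maps. Let $d_I(G,H)$ be the infimum of such $\tau$, and put
\[\sr^IG(\tau)=\min\{\beta_0H\mid d_I(G,H)\leq\tau\}.\]

\begin{prop}\label{prop inter}
For all $\tau'>\tau$ we have $\sr G(2\tau')\leq\sr^IG(\tau)\leq\sr G(2\tau)$.
\end{prop}
\begin{proof}
Let $G[2\tau]\subset F\subset G$ and $H(v)=F(v+\tau\one)$. Then $\beta_0H\leq\beta_0F$. The structure maps $G(v)\to F(v+2\tau\one)$ and the inclusions $H(v)\subset G(v+\tau\one)$ form a $\tau$-interleaving. This gives the second inequality.

If $d_I(G,H)\leq\tau$, choose a $\tau'$-interleaving $(\phi,\psi)$. The images under $\psi$ of a minimal set of generators of $H$ generate a subfunctor of $G$. It contains the image of $\psi\phi$, and hence $G[2\tau']$. This gives the first inequality.
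\end{proof}

The comparison in \cite[Theorem 12.4]{GC} is stated without the factor $2$, which is needed: the one-parameter bar $G=[0,2)$ has $\sr G(1)=1$ and $\sr^IG(1)=0$. Their hardness conclusion is not affected, and it strengthens as follows.

\begin{T4}
Theorems 1 and 2 hold with $\sr^IG(\tau/2)$ in place of $\sr G(\tau)$.
\end{T4}
\begin{proof}
All the reductions use the functors of Proposition~\ref{prop band} at $\tau=n$. Their stable rank is constant on $[n,n+1)$, so Proposition~\ref{prop inter} gives $\sr^IG(n/2)=\sr G(n)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHP} N. Alon, O. Goldreich, J. H\aa stad, and R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures Algorithms} 3 (1992).
\bibitem{AS} A. Ambainis and A. Smith. Small pseudo-random families of matrices: derandomizing approximate quantum encryption. \emph{Proc. RANDOM}, 2004.
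\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson, and A. Yehudayoff. Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes. \emph{Proc. STOC}, 2011.
\bibitem{Barthe} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134 (1998).
\bibitem{BBK} H. B. Bjerkevik, M. B. Botnan, and M. Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.} 20 (2020).
\bibitem{CCS} W. Chach\'olski, R. Corbet, and A.-L. Sattelberger. The shift-dimension of multipersistence modules. \emph{J. Appl. Comput. Topol.} 8 (2024).
\bibitem{CH} D. Chawin and I. Haviv. Improved NP-hardness of approximation for orthogonality dimension and minrank. arXiv:2301.00732.
\bibitem{Dvir} Z. Dvir. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{Edmonds} J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B (1965).
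\bibitem{Forster} J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65 (2002).
\bibitem{GC} O. G\"afvert and W. Chach\'olski. Stable invariants for multiparameter persistence. arXiv:1703.03632.
\bibitem{Gao} S. Gao. Mathematics and efficiency of Song's CVP hardness reduction. arXiv:2610.39211.
\bibitem{GRW} A. Golovnev, O. Regev, and O. Weinstein. The minrank of random graphs. arXiv:1607.04842.
\bibitem{GRT} V. Guruswami, X. Ren, and S. Tang. Strong inapproximability for a promise rank problem. arXiv:2605.11545.
\bibitem{HS} I. M. Hair and A. Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. arXiv:2612.12869.
\bibitem{OpenAI} OpenAI. Research report of August 1, 2026, Chapter 7 (on the closest vector problem).
\bibitem{Peeters} R. Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. \emph{Combinatorica} 16 (1996).
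\bibitem{noise} M. Scolamiero, W. Chach\'olski, A. Lundman, R. Ramanujam, and S. \"Oberg. Multidimensional persistence and noise. \emph{Found. Comput. Math.} 17 (2017).
\bibitem{Shoup} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54 (1990).
\bibitem{Song} Z. Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. Cryptology ePrint Archive, Paper 2026/1655.
\end{thebibliography}

\end{document}
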